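\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Inhomogeneous analogs of selfduality in dimension nine}
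\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fino and Nurowski asked whether their nine-dimensional analogs of selfduality must be locally homogeneous. We show that the answer is no, even for compact manifolds: $S^3\times S^3\times S^3$ carries four-parameter families of them with nonconstant scalar curvature. There are also local examples without any infinitesimal symmetry. All of these are double quotients of Lie groups. We prove that an analog of selfduality is locally such a double quotient if and only if the exterior derivative of its torsion is $\SO(3)_L$-invariant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In dimension four the Levi-Civita connection has two halves, one for each ideal of $\so(4)$. One half is flat exactly when the metric is Ricci flat and, for one of the orientations, selfdual \cite{AHS}. Such metrics are usually far from homogeneous.

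Fino and Nurowski \cite{FN} carried this picture over to dimension nine, using the irreducible subgroup $\SO(3)_L\times\SO(3)_R\subset\SO(9)$. A geometry with this structure group is \emph{nearly integrable} if and only if it has a compatible connection with totally skew torsion $T$. This \emph{characteristic connection} is then unique \cite[\S5]{FN}. Its curvature splits as $\Omega^++\Omega^-$, with values in $\so(3)_L$ and $\so(3)_R$. The geometry is an \emph{analog of selfduality} if
\[
\Omega^+\equiv0,\qquad \Omega^-\not\equiv0 .
\]
The last theorem of \cite{FN} determines the analogs of selfduality with torsion in the 10-dimensional submodule $V_{[0,2]}\oplus V_{[0,6]}$ of $\bigwedge^3\R^9$. All of them are locally homogeneous. The paper ends by asking whether there are analogs of selfduality which are not. We know of no later progress on this question.

We answer it, and we extend the classification.
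\begin{itemize}
\item The manifold $S^3\times S^3\times S^3$ carries three 4-parameter families of real analytic analogs of selfduality with holonomy $\SO(3)_R$ and \emph{nonconstant scalar curvature}. Their symmetry algebras have dimensions 9, 6 and 3. There are also local examples with $\dd T=0$ and \emph{no} infinitesimal symmetries (Theorem \ref{examples}).
\item The geometries with $\Omega^+\equiv0$ and torsion in the 34-dimensional module
\[
\cT=V_{[0,2]}\oplus V_{[0,6]}\oplus V_{[2,2]}\oplus V_{[4,2]}
\]
are classified locally by a 5-dimensional commutative algebra $A$ and a 3-dimensional subalgebra of $A\otimes\so(3)$. The compact simply connected ones are all diffeomorphic to $S^3\times S^3\times S^3$ (Theorem \ref{class34}).
\item With no assumption on the type of $T$, an analog of selfduality is locally one of our double quotients if and only if $\dd T$ is $\SO(3)_L$-invariant at each point (Theorem \ref{main}). This covers closed torsion, parallel torsion, and every torsion without components in $V_{[2,4]}\oplus V_{[4,4]}$.
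\end{itemize}
We do not know whether the condition on $\dd T$ holds for every analog of selfduality, so the last result falls short of an unconditional classification.

The idea of the construction comes from physics. Double quotients $K\backslash G/H$ of a group with an invariant scalar product, with $H$ isotropic, are the dressing cosets of Klim\v c\'\i k and \v Severa \cite{KS}. They include the targets of gauged Wess--Zumino--Witten models. Their $\h$-valued connections were studied by Demulder, Hassler, Piccinini and Thompson \cite{DHPT}, who use a splitting like that of Definition \ref{model}. In those works the signature is split and $K$ is maximally isotropic. We assume neither, and $\dd T$ measures the failure of $K$ to be isotropic. In Hermitian geometry, Podest\`a and Raffero \cite{PR} recently found metrics on $S^3\times S^3$ whose Bismut holonomy is a circle. They too detect inhomogeneity by the scalar curvature.

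Section \ref{forms} contains the linear algebra and Section \ref{bianchi} the Bianchi identity. In Section \ref{quotients} we construct the double quotients and compute their torsion and curvature. Section \ref{exsec} is devoted to the examples, and Section \ref{classsec} to the classification.

\section{Invariant spaces of forms}\label{forms}

We write $V=\R^9=E\otimes F$, where $E$ and $F$ are the standard representations of $\SO(3)_L$ and $\SO(3)_R$. Vectors are identified with covectors, 2-forms with skew endomorphisms, and repeated indices are summed. For $b\in F$ we put $b\times(e\otimes x)=e\otimes(b\times x)$. An oriented orthonormal basis $(f_a)$ of $F$ gives a basis $J_a=f_a\times$ of $\so(3)_R$, with $[J_a,J_b]=\epsilon_{abc}J_c$. The corresponding 2-forms are
\[
\kappa^a(u,v)=\la J_au,v\ra,\qquad \kappa^a(e\otimes x,e'\otimes x')=\la e,e'\ra\det(f_a,x,x').
\]

As in \cite{FN}, $V_{[2k,2l]}$ is the irreducible module of spin $k$ for $\SO(3)_R$ and spin $l$ for $\SO(3)_L$. By \cite[\S3]{FN},
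\[
{\textstyle\bigwedge^3}V=\big(V_{[0,2]}\oplus V_{[2,2]}\oplus V_{[4,2]}\big)\oplus\big(V_{[0,6]}\oplus V_{[2,0]}\oplus V_{[6,0]}\oplus V_{[2,4]}\oplus V_{[4,4]}\big).
\]
By Lemma \ref{alg}(b) below, the first bracket is the space $\cN$ of forms $n_a\wedge\kappa^a$ with $n_a\in V$. We call the component of a 3-form in the second bracket its \emph{primitive part}.

The $\SO(3)_R$-invariant 3-forms are the forms $C\otimes\det$, with $C$ a symmetric trilinear form on $E$. They fill $V_{[0,2]}\oplus V_{[0,6]}$, and $V_{[0,6]}$ corresponds to traceless $C$. Likewise $V_{[2,0]}\oplus V_{[6,0]}$ consists of the forms $\det\otimes C'$, with $C'$ a symmetric trilinear form on $F$. The $\SO(3)_L$-invariant 4-forms are
\[
\cS=V_{[0,0]}\oplus V_{[4,0]}=\mathrm{Span}(\kappa^a\wedge\kappa^b).
\]

A \emph{frame} is an orthonormal basis $(e_1,e_2,e_3)$ of $E$. It splits $V$ into the spaces $F_i=e_i\otimes F$. We call $(u,v,w)$ a \emph{split triple}, and $(u,v)$ a \emph{split pair}, if $u\in F_1$, $v\in F_2$, $w\in F_3$ for some frame. The forms $\kappa^a$ vanish on split pairs.

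\begin{lemma}\label{alg}\leavevmode
\begin{enumerate}
\item[(a)] A 2-form vanishing on all split pairs is a combination of the $\kappa^a$.
\item[(b)] If $n_a\wedge\kappa^a=0$, then $n_1=n_2=n_3=0$.
\item[(c)] A 3-form vanishes on all split triples if and only if it lies in $\cN$.
\item[(d)] Let $\Phi$ be a 4-form such that no $\iota_u\Phi$ has a component in $V_{[2,4]}\oplus V_{[4,4]}$. Then $\Phi\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A bilinear form on $E$ vanishing on orthogonal pairs is a multiple of the scalar product. So a bilinear form on $V$ vanishing on split pairs is $\la e,e'\ra B(x,x')$, and it is skew if and only if $B$ is.

(b) Evaluate on $F_1\times F_2\times F_2$.

(c) Forms in $\cN$ clearly vanish on split triples. For the converse, recall that the traceless part of $E^{\otimes3}$ is a sum of three irreducible $\mathbf O(3)\times S_3$-modules, one for each irreducible representation of $S_3$. The tensors $e_1\otimes e_2\otimes e_3$ span a submodule of it. This submodule contains the regular representation of $S_3$, so it is the whole traceless part. A 3-form vanishing on split triples is therefore a sum of tensors $\la e,e'\ra B(x,x')\,n(e''\otimes x'')$, with the arguments permuted. The alternation of each such tensor lies in $\cN$.

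(d) Fix an oriented frame. On $F_1\times F_2\times F_3$ the form $\iota_u\Phi$ equals
\[
c_u\det(x,x',x'')+C'_u(x,x',x''),
\]
with $C'_u$ symmetric. For $u=e_1\otimes x_0$ this is skew in $(x_0,x)$. So is each summand, because one is skew and the other symmetric in $(x',x'')$. Putting $x_0=x$ gives $c_u=0$. The second summand is skew in $(x_0,x)$ and symmetric in $(x,x')$, so it vanishes too. The same holds for $u\in F_2$ and $u\in F_3$. By (c) and (b), $\iota_u\Phi=\nu_a(u)\wedge\kappa^a$ with $\nu_a$ linear.

For a split triple $(u,v,w)$ and $w'\in F_3$ we get
\[
\nu_a(u)(v)\,\kappa^a(w,w')=\Phi(u,v,w,w')=-\iota_{w'}\Phi(u,v,w)=0 .
\]
Hence $\nu_a(e\otimes x)(e'\otimes x')=\la e,e'\ra B_a(x,x')$. Evaluating $\Phi$ on $F_1\times F_1\times F_2\times F_2$ shows that $B_a$ is skew. Thus $\nu_a(u)=c_{ab}\,\iota_u\kappa^b$ for some constants $c_{ab}$, and $\Phi=\frac12c_{ab}\,\kappa^a\wedge\kappa^b$.
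\end{proof}

\section{Geometries with $\Omega^+\equiv0$}\label{bianchi}

All manifolds are connected. If $\Omega^+\equiv0$, then on the universal cover the characteristic connection $\nabla$ reduces to a principal bundle $P$ with group $\SO(3)_R$. We write its curvature as $\Omega^aJ_a$. Conversely, a structure with group contained in $\SO(3)_R$ and a compatible connection with skew torsion is a nearly integrable geometry with $\Omega^+\equiv0$.

Let $\cyc$ denote the cyclic sum over $u,v,w$. We use the 4-form
\[
\sigma_T(u,v,w,t)=\cyc\la T(u,v),T(w,t)\ra,\qquad \sigma_T=\tfrac12\,\iota_iT\wedge\iota_iT ,
\]
where $i$ runs over an orthonormal basis $(\theta^i)$ of $V$. We also use the standard formulae (see \cite{FI})
\begin{equation}\label{standard}
\dd T=\theta^i\wedge\nabla_iT+2\sigma_T,\qquad
\mathrm{Scal}=-2\la\Omega^a,\kappa^a\ra+\tfrac32|T|^2 .
\end{equation}
Here $\mathrm{Scal}$ is the Riemannian scalar curvature, and the monomials in the $\theta^i$ are orthonormal. The flat case of the next lemma is in \cite{AF}.

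\begin{lemma}\label{B1}
If $\Omega^+\equiv0$, then
\[
\nabla_uT=\iota_u\Omega^a\wedge\kappa^a-\tfrac12\iota_u\dd T,\qquad
\tfrac32\dd T=\sigma_T+\Omega^a\wedge\kappa^a .
\]
\end{lemma}

\begin{proof}
The first Bianchi identity is
\[
\cyc\,\Omega^a(u,v)\kappa^a(w,t)=\sigma_T(u,v,w,t)+\cyc(\nabla_uT)(v,w,t).
\]
Put $\Phi=-\frac13(\sigma_T+\Omega^a\wedge\kappa^a)$ and $\Psi_u=\nabla_uT-\iota_u\Omega^a\wedge\kappa^a-\iota_u\Phi$. The identity becomes $\cyc\,\Psi_u(v,w,t)=0$. It implies that the total alternation $\cyc\,\Psi_u(v,w,t)-\Psi_t(u,v,w)$ vanishes, and so $\Psi=0$. By \eqref{standard}, $\dd T=2\Omega^a\wedge\kappa^a+4\Phi+2\sigma_T=-2\Phi$.
\end{proof}

Two more facts will be used repeatedly. For any connection, the standard horizontal fields $B_u$ and the fundamental fields $Z_a$ on $P$ satisfy
\begin{equation}\label{BZ}
[Z_a,Z_b]=\epsilon_{abc}Z_c,\quad [Z_a,B_u]=B_{J_au},\quad [B_u,B_v]=-B_{T(u,v)}-\Omega^a(u,v)Z_a .
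\end{equation}
Next, let $T_0$ be a 3-form and let $\nabla_u=\nabla'_u+n_a(u)J_a$. Then
\begin{equation}\label{shift}
T=T_0+n_a\wedge\kappa^a\quad\Longleftrightarrow\quad T'(u,v)=T_0(u,v)+\kappa^a(u,v)\,n_a ,
\end{equation}
where $T$ and $T'$ are the torsions of $\nabla$ and $\nabla'$.

\section{Geometries on double quotients}\label{quotients}

\subsection{The construction}
Let $\h$ be either $\so(3)_R$ or $\R J_3$. In the second case the indices $a,b,c$ take the single value 3.

\begin{definition}\label{model}
A \emph{model} is a Lie algebra $\g=\h\oplus V\oplus\h^*$ in which $\h$ is a subalgebra acting on the three summands in the natural way, and for which the form
\[
\beta=\la\,,\ra_V\oplus(\text{duality pairing on }\h\oplus\h^*)
\]
is invariant.
\end{definition}

We write $z_a$ for $J_a\in\h\subset\g$ and $y_a\in\h^*$ for the dual basis. By the invariance of $\beta$, for $u,v\in V$,
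\begin{equation}\label{bracket}
[u,v]=-T_0(u,v)-\Omega_0^a(u,v)z_a+\kappa^a(u,v)y_a,\qquad [u,y_a]\equiv\iota_u\Omega_0^a\pmod\h .
\end{equation}
Here $T_0$ is an $\h$-invariant 3-form and the $\Omega_0^a$ are 2-forms.

Let $\kk\subset\g$ be a subalgebra complementary to $\h^\perp=\h\oplus V$. Let $G$, $H$, $K$ be the corresponding groups, and let $P=K\backslash G$. Quotients are taken locally unless we say otherwise. The left invariant vector fields give a homomorphism $\rho$ from $\g$ to the vector fields on $P$. Its isotropy algebra at $p=K\gamma$ is $\kk_p=\Ad(\gamma^{-1})\kk$. We restrict to the open set on which $\kk_p$ is complementary to $\h^\perp$.

On this set the fields $Z_a=\rho(z_a)$ and $B_u=\rho(u)$ trivialize $TP$ and satisfy the first two relations in \eqref{BZ}. They therefore define an $H$-structure, with a connection $\nabla'$, on the 9-manifold
\[
M=K\backslash G/H .
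\]
We call $M$ with this structure a \emph{double quotient}. The algebra $\kk_p$ has a unique basis
\[
k_a=y_a+n_a+s_a^bz_b,\qquad n_a\in V .
\]
We put $\beta_{ab}=\beta(k_a,k_b)=s_a^b+s_b^a+\la n_a,n_b\ra$.

\begin{proposition}\label{construction}
A double quotient is a nearly integrable geometry with $\Omega^+\equiv0$. Its characteristic connection is $\nabla_u=\nabla'_u+n_a(u)J_a$, and
\[
T=T_0+n_a\wedge\kappa^a,\qquad \nabla_un_a=\iota_u\Sigma^a,\qquad
\Omega^a=\Sigma^a+\beta_{ab}\kappa^b,\qquad \dd T=\beta_{ab}\,\kappa^a\wedge\kappa^b,
\]
where
\begin{equation}\label{Sigma}
\Sigma^a=-\Omega_0^a-\iota_{n_a}T_0+s_a^b\kappa^b+n_b\wedge J_bn_a+\tfrac12\epsilon_{abc}\,n_b\wedge n_c .
\end{equation}
\end{proposition}

\begin{proof}
At each point $\rho(y_a)=-B_{n_a}-s_a^bZ_b$. Comparing \eqref{bracket} with \eqref{BZ}, we find that $\nabla'$ has torsion and curvature
\[
T'=T_0+\kappa^a\otimes n_a,\qquad \Omega'^a=\Omega_0^a+s^a_b\kappa^b .
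\]
By \eqref{shift}, $\nabla$ has the skew torsion $T$. So it is the characteristic connection.

Differentiating $\kk_p=\Ad(\gamma^{-1})\kk$ gives $B_uk_a+[u,k_a]\in\kk_p$. The $\h^*$-component of this element is $\kappa^b(u,n_a)y_b$, so the element is $\kappa^b(u,n_a)k_b$. Its $V$-component gives
\[
\nabla'_un_a=-\iota_u\Omega_0^a+T_0(u,n_a)+s_a^bJ_bu+\kappa^b(u,n_a)n_b .
\]
Adding $n_b(u)(J_bn_a+\epsilon_{abc}n_c)$ we obtain $\nabla_un_a=\iota_u\Sigma^a$. The curvature of $\nabla$ is
\[
\Omega^a(u,v)=\Omega'^a(u,v)+(\nabla'_un_a)(v)-(\nabla'_vn_a)(u)+n_a(T'(u,v))+\epsilon_{abc}n_b(u)n_c(v),
\]
and substitution yields $\Omega^a=\Sigma^a+\beta_{ab}\kappa^b$. Finally $\nabla T_0=0$, so $\nabla_uT=\iota_u\Sigma^a\wedge\kappa^a$. Lemma \ref{B1} now gives $\dd T$.
\end{proof}

\subsection{Models with $\h=\so(3)_R$}

\begin{definition}
An \emph{admissible algebra} is a 5-dimensional real commutative associative algebra $A$ with a unit $\one$ and a symmetric bilinear form of signature $(4,1)$, such that $(\alpha\alpha',\alpha'')=(\alpha,\alpha'\alpha'')$ and $(\one,\one)=0$. The Euclidean space $\one^\perp/\R\one$ is given an orientation.
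\end{definition}

Choose a null vector $y\in A$ with $(y,\one)=1$, and identify $E$ with $\{\one,y\}^\perp$. Then $\g=A\otimes F$, with the product scalar product and the bracket
\[
[\alpha\otimes x,\alpha'\otimes x']=\alpha\alpha'\otimes(x\times x'),
\]
is a model. Here $z_a=\one\otimes f_a$, $y_a=y\otimes f_a$, and
\begin{equation}\label{T0}
T_0=-C\otimes\det,\qquad \Omega_0^a(e\otimes x,e'\otimes x')=-(ee',y)\det(f_a,x,x'),
\end{equation}
where $C(e,e',e'')=(ee',e'')$.

Any other choice of $y$ has the form $y+b-\frac12|b|^2\one$ with $b\in E$. It changes $C$ by $-(\la b,e\ra\la e',e''\ra+\text{cyclic})$. So exactly one choice makes $C$ traceless. The $H$-structure on a double quotient depends only on $\h^\perp/\h$, and hence not on $y$.

\begin{lemma}\label{frob}
Every symmetric trilinear form $C$ on $E$ arises in this way from a unique admissible product on $\R\one\oplus E\oplus\R y$.
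\end{lemma}

\begin{proof}
Commutative products with unit $\one$ which leave the form invariant and induce $C$ are parametrized by a symmetric endomorphism $Q$ of $E$, a vector $b\in E$ and a number $\lambda$:
\[
ee'=C(e,e')+\la Qe,e'\ra\one+\la e,e'\ra y,\qquad ye=Qe+\la b,e\ra\one,\qquad y^2=b+\lambda\one .
\]
Let $L_\alpha$ be multiplication by $\alpha$. The product is associative if and only if $\cR(\alpha,\alpha')=[L_\alpha,L_{\alpha'}]$ vanishes. The tensor $\cR$ has the symmetries of a Riemann tensor, and it vanishes when one argument is $\one$. We remove its components in three steps.

The restriction of $\cR$ to $E$ is a term depending on $C$ plus, up to sign, the Kulkarni--Nomizu product of $Q$ with the metric. Since $\dim E=3$, exactly one $Q$ makes it vanish.

For $w\in E$ let $N_w$ be the skew operator with $N_w\one=0$, $N_we=-\la w,e\ra\one$ and $N_wy=w$. The bilinear form of $[L_e,N_w]$ restricts on $E$ to $-(e\otimes w+w\otimes e)$. We now have $\cR(e,e')=N_{W(e\times e')}$ for an endomorphism $W$ of $E$. The Jacobi identity for $L_{e_1},L_{e_2},L_{e_3}$ says that $W$ is skew. The vector $b$ enters $W(e\times e')$ through the term $\la b,e'\ra e-\la b,e\ra e'=b\times(e\times e')$. So exactly one $b$ gives $W=0$.

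Then $\cR(y,e)=N_{Ue}$ for an endomorphism $U$ of $E$. The Jacobi identity for $L_y,L_e,L_{e'}$ gives $e\odot Ue'=e'\odot Ue$, so $U$ is scalar. Since
\[
\la Ue,e'\ra=\la Qe,Qe'\ra-C(b,e,e')-\lambda\la e,e'\ra,
\]
exactly one $\lambda$ gives $U=0$.
\end{proof}

\begin{remark}
Admissible algebras are easy to list. Such an algebra is an orthogonal sum of local algebras. Nilpotent selfadjoint operators on a Euclidean space vanish, so the positive definite summands are copies of $\R$. If the remaining summand has residue field $\mathbb C$, its signature is split, and it is $\mathbb C$. Otherwise it is $\R$, or its radical $\mathfrak m$ is nonzero and annihilates the Euclidean space $W=\mathfrak m/\mathfrak m^\perp$. Thus $A$ is one of
\[
\R^5,\qquad \mathbb C\oplus\R^3,\qquad (\R\oplus W\oplus\R s)\oplus\R^{3-\dim W},
\]
where $0\le\dim W\le3$, $ww'=\la w,w'\ra s$ and $sW=s^2=0$.
\end{remark}

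\section{Examples which are not locally homogeneous}\label{exsec}

Fix $m_1,m_2,m_3,m_4>0$, and put $m=m_1+m_2+m_3+m_4$ and $m_5=-m$. Let $A=\R^5$, with primitive idempotents $\one_i$ and $(\one_i,\one_j)=m_i\delta_{ij}$. This algebra is admissible. We take $G=\SU(2)^5$, and $H$ is the diagonal $\SU(2)$.

Let $I\subset\{1,\dots,5\}$ contain 5 and at least one more element. Put $m_I=\sum_{i\in I}m_i$ and $\one_I=\sum_{i\in I}\one_i$. Let $K$ be the diagonal $\SU(2)$ in the factors indexed by $I$. At the point $K\gamma$ we have
\[
\kk_p=\Big\{\sum_{i\in I}\one_i\otimes R_ix:\ x\in F\Big\},\qquad R_i=\Ad(\gamma_i^{-1})\in\SO(3).
\]
The pairing of $\kk_p$ with $\h$ has the matrix $\Lambda=\sum_{i\in I}m_iR_i$. So $\kk_p$ is complementary to $\h^\perp$ exactly when $\Lambda$ is invertible. In that case
\begin{equation}\label{Xi}
k_a=\sum_{i\in I}\one_i\otimes X_if_a,\qquad X_i=R_i\Lambda^{-1},\qquad
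\beta_{ab}=m_I\la\Lambda^{-1}f_a,\Lambda^{-1}f_b\ra .
\end{equation}
We denote the resulting geometry by $M_I$.

\subsection{Topology and holonomy}
Suppose that $|I|\le4$. Then $r=\sum_{i\in I\setminus\{5\}}m_i$ satisfies $0<r<m$, and so $|\Lambda x|\ge(m-r)|x|$. Thus $\Lambda$ is invertible on \emph{all} of $G$. Choose $j\notin I$. Every orbit of $K\times H$ contains exactly one point with $\gamma_j=\gamma_5=1$, and the action is free. Hence the geometry is defined globally, and
\[
M_I=K\backslash G/H\cong S^3\times S^3\times S^3 .
\]

To find the holonomy we work at $\gamma=1$ and take $y=(\one_I-\frac12\one)/m_I$. Then $n_a=0$, $s_a^b=\delta_{ab}/(2m_I)$ and $\beta_{ab}=\delta_{ab}/m_I$. Since $|I|\ge2$, there is an $e\ne0$ supported in $I$ with $(e,\one)=0$. It lies in $E$, and $(e^2,y)=|e|^2/(2m_I)$. Proposition \ref{construction} and \eqref{T0} give
\[
\Omega^a(e\otimes x,e\otimes x')=\frac{2|e|^2}{m_I}\det(f_a,x,x').
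\]
So the curvature at this point spans $\so(3)_R$.

\subsection{Scalar curvature}
\begin{proposition}\label{scal}
If $|I|\le4$, the scalar curvature of $M_I$ is not constant.
\end{proposition}

\begin{proof}
Write $n_a=\sum_je_j\otimes N_jf_a$, with $N_j\in\operatorname{End}F$. Let $\simeq$ denote equality up to a fixed affine function of the $n_a$. Directly from the definitions,
\begin{gather*}
\la J_an_b,J_bn_a\ra=\sum_j\big(|N_j|^2-(\tr N_j)^2\big),\qquad
\epsilon_{abc}\kappa^a(n_b,n_c)=\sum_j\big((\tr N_j)^2-\tr N_j^2\big),\\
|n_a\wedge\kappa^a|^2=3\la n_a,n_a\ra-\la J_an_b,J_bn_a\ra,\qquad
2s_a^a=\beta_{aa}-\sum_j|N_j|^2 .
\end{gather*}
Since $\la\kappa^a,\kappa^b\ra=3\delta_{ab}$, Proposition \ref{construction} gives
\[
\la\Omega^a,\kappa^a\ra\simeq\tfrac92\beta_{aa}-\tfrac12\sum_j\big(|N_j|^2+(\tr N_j)^2+\tr N_j^2\big),\qquad
|T|^2\simeq\sum_j\big(2|N_j|^2+(\tr N_j)^2\big).
\]
By \eqref{standard},
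\[
\mathrm{Scal}\simeq-9\beta_{aa}+\sum_jq(N_j),\qquad q(N)=4|N|^2+\tfrac52(\tr N)^2+\tr N^2 .
\]

By \eqref{Xi}, $N_j=\sum_{i\in I}(\one_i,e_j)X_i$ and $\beta_{aa}=\sum_{i\in I}m_i|X_i|^2$. Moreover $\sum_{i\in I}m_iX_i=\mathrm{id}$, and
\[
\sum_j(\one_i,e_j)(\one_l,e_j)=m_i\delta_{il}-m_i(\one_l,y)-(\one_i,y)m_l .
\]
So, up to an affine function of the $X_i$, the scalar curvature equals
\begin{equation}\label{scalX}
\sum_{i\in I}m_i\big(\tfrac52(\tr X_i)^2+\tr X_i^2-5|X_i|^2\big).
\end{equation}

We restrict to the curve on which $R_5=\mathrm{id}$ and all other $R_i$ equal the rotation about $f_3$ by the angle $t$. On this curve $\mathrm{Scal}$ is a rational function of $\zeta=e^{\sqrt{-1}\,t}$. The $X_i$ are diagonal in a fixed unitary basis. Their eigenvalues are
\[
\frac{\zeta^d}{r\zeta-m},\qquad\frac{\zeta^{-d}}{r\zeta^{-1}-m},\qquad\frac1{r-m},
\]
where $d=0$ for $i=5$ and $d=1$ otherwise. At $\zeta=m/r$ only the first of these has a pole. The affine terms therefore have at most simple poles there. So do the terms
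\[
|X_i|^2=\frac{2}{(r\zeta-m)(r\zeta^{-1}-m)}+\frac1{(r-m)^2}.
\]
Up to simple poles, \eqref{scalX} is thus
\[
\frac72\,\frac{r\zeta^2-m}{(r\zeta-m)^2}.
\]
At $\zeta=m/r$ we have $r\zeta^2-m=m(m-r)/r\neq0$. Hence our rational function has a double pole, and it is not constant on the unit circle.
\end{proof}

\subsection{Symmetries}
\begin{proposition}\label{sym}
At every point of $M_I$, the Lie algebra of germs of infinitesimal symmetries is $\mathfrak{su}(2)^{5-|I|}$.
\end{proposition}

\begin{proof}
Choose $y$ so that $C$ is traceless. Then $T_0$ is the primitive part of $T$. So $T_0$, $n_a$ and $\nabla'$ are determined by the geometry.

An infinitesimal symmetry preserves $\nabla$. It therefore rotates the parallel frames of $E$ by a constant $D\in\so(3)_L$, and $D\cdot C=0$. By the uniqueness in Lemma \ref{frob}, $D$ extends to a derivation of $\R^5$, so $D=0$. Thus the symmetry lifts to a vector field on $P$ which commutes with $\rho(\h^\perp)$. Since $\h^\perp$ generates $\g$, it commutes with $\rho(\g)$. Conversely, every field commuting with $\rho(\g)$ descends to a symmetry.

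The centralizer of a transitive action with isotropy $\kk$ is $N_\g(\kk)/\kk$. Here this is the sum of the factors with $i\notin I$.
\end{proof}

If $|I|=5$, then $\Lambda$ is invertible wherever $R_5=\mathrm{id}$ and $R_1,\dots,R_4$ have no common fixed vector. So $M_I$ exists locally. Since $m_I=0$, we have $\dd T=0$ by \eqref{Xi}. If $\nabla$ were flat, Lemma \ref{B1} would give $\nabla T=0$. A parallel coframe would then have constant structure functions, and $M_I$ would be locally homogeneous. This contradicts Proposition \ref{sym}. We have proved the following theorem.

\begin{theorem}\label{examples}
For all $m_1,\dots,m_4>0$, the geometries $M_I$ are real analytic analogs of selfduality with torsion in $\cT$.
\begin{enumerate}
\item If $|I|=2,3,4$, then $M_I$ is diffeomorphic to $S^3\times S^3\times S^3$. Its characteristic connection has holonomy $\SO(3)_R$, and its symmetry algebra has dimension $9,6,3$ respectively. Its scalar curvature is not constant, so not even the metric is locally homogeneous on any open set.
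\item If $|I|=5$, then $\dd T=0$, and no open subset of $M_I$ has a nonzero infinitesimal symmetry.
\end{enumerate}
\end{theorem}

The four parameters are essential. The primitive part of $T$ determines $A$, by Lemma \ref{frob}, and $A$ determines the set of weights $m_i$.

\section{Classification}\label{classsec}

\subsection{Recovering the action of $\g$}
The next proposition is the converse of Proposition \ref{construction}.

\begin{proposition}\label{integrate}
Let $\g$ be a model with 3-form $T_0$. Let $P\to M$ be an $H$-structure with a connection $\nabla$ whose torsion is $T_0+n_a\wedge\kappa^a$. Let $B_u$ be the horizontal fields of $\nabla'=\nabla-n_a\otimes J_a$. Then $\rho(z_a)=Z_a$, $\rho(u)=B_u$ extends to a homomorphism from $\g$ to the vector fields on $P$. In particular $M$ is locally a double quotient of this model.
\end{proposition}

\begin{proof}
The torsion $T'$ of $\nabla'$ is given by \eqref{shift}. Let $\Omega'^a$ be its curvature, and put $D=(\Omega'^a-\Omega_0^a)J_a$.

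Take $u,v,w$ such that all the $\kappa^a$ vanish on each pair of them. Then $\nabla'T'=\kappa^a\otimes\nabla'n_a$ does not contribute to the first Bianchi identity on this triple. Also $\cyc\,\kappa^a(T_0(u,v),w)=0$, because $T_0$ is invariant. So the Bianchi identity reads
\[
\cyc\,\Omega'^a(u,v)J_aw=\cyc\,T_0(T_0(u,v),w).
\]
The $V$-component of the Jacobi identity of $\g$ is the same equation with $\Omega_0^a$ in place of $\Omega'^a$. Hence
\begin{equation}\label{Dzero}
\cyc\,D(u,v)w=0 .
\end{equation}

If $\h=\so(3)_R$, apply \eqref{Dzero} to split triples. The three terms lie in $F_3$, $F_1$ and $F_2$, so $D$ vanishes on split pairs, and Lemma \ref{alg}(a) applies. Suppose now that $\h=\R J_3$ and $\kappa^3(u,v)=0$. Since $\kappa^3$ has rank 6, there is a $w$ which is $\kappa^3$-orthogonal to $u$ and $v$ and has $J_3w\notin\mathrm{Span}(J_3u,J_3v)$. Then \eqref{Dzero} gives $D(u,v)=0$. So $D$ vanishes on every pair on which $\kappa^3$ does, and is proportional to $\kappa^3$. In both cases $\Omega'^a=\Omega_0^a+s_b^a\kappa^b$ for some functions $s^a_b$.

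Define $\rho(y_a)=-B_{n_a}-s_a^bZ_b$, and put
\[
\delta(\xi,\eta)=[\rho\xi,\rho\eta]-\rho[\xi,\eta],\qquad \xi,\eta\in\g .
\]
By \eqref{BZ} and \eqref{bracket}, $\delta$ vanishes on $\h^\perp\times\h^\perp$. Whenever $\delta$ vanishes on each pair of a triple $\xi,\eta,\chi$, the Jacobi identities of $\g$ and of vector fields give
\[
\delta([\xi,\eta],\chi)+\delta([\eta,\chi],\xi)+\delta([\chi,\xi],\eta)=0 .
\]
We use this three times.
\begin{itemize}
\item For $u,v,w\in V$ it gives $\cyc\,\kappa^a(u,v)\delta(y_a,w)=0$. So $\delta(\h^*,V)=0$, by Lemma \ref{alg}(b).
\item For $u,v,z_b$ it gives $\kappa^a(u,v)\delta(y_a,z_b)=0$. So $\delta(\h^*,\h)=0$.
\item For $u,v,y_b$ it now gives $\kappa^a(u,v)\delta(y_a,y_b)=0$. So $\delta(\h^*,\h^*)=0$.
\end{itemize}
Thus $\rho$ is a homomorphism. The action is transitive, and its isotropy algebra $\kk$ is complementary to $\h^\perp$. A transitive action of a Lie algebra is determined locally by its isotropy algebra, so $P$ is locally $K\backslash G$.
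\end{proof}

\subsection{Torsion in $\cT$}

\begin{theorem}\label{class34}
The nearly integrable geometries with $\Omega^+\equiv0$ and torsion in $\cT$ are locally exactly the double quotients given by an admissible algebra $A$ and a subalgebra $\kk\subset A\otimes F$ complementary to $\h^\perp$. The germ at a point determines the pair $(A,\kk)$ up to isomorphism of $A$ and conjugation by $H$. If such a geometry is compact and simply connected, it is diffeomorphic to $S^3\times S^3\times S^3$.
\end{theorem}

\begin{proof}
These double quotients have torsion in $\cT$, by Proposition \ref{construction}. Conversely, let $T\in\cT$. By Lemma \ref{B1}, no $\iota_u\dd T$ has a component in $V_{[2,4]}\oplus V_{[4,4]}$. By Lemma \ref{alg}(d), $\dd T\in\cS$, and so $\nabla_uT\in\cN$. Hence the primitive part $T_0=-C\otimes\det$ of $T$ is constant on $P$. Lemma \ref{frob} provides a model with this $T_0$, and Proposition \ref{integrate} applies. Every step is canonical once a point of $P$ and a frame of $E$ are chosen. This gives the uniqueness statement.

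Now let $M$ be compact and simply connected. The universal cover $\widetilde P$ of $P$ is compact. The simply connected group $G$ acts on it transitively, and $M=\widetilde P/H$. Montgomery \cite{Mo} proved that a connected Lie group which acts transitively on a compact manifold, with connected stabilizers, has a transitive compact subgroup. So a maximal compact subgroup of $G$ is transitive on $\widetilde P$.

If $A$ has $\ell$ primitive idempotents, they give a maximal compact subgroup $\SU(2)^\ell$, in which $H$ is diagonal. Since $\dim\widetilde P=12$, we have $\ell\ge4$. If $\ell=4$, then $\widetilde P=\SU(2)^4$ and $M\cong\SU(2)^3$.

If $\ell=5$, then $A=\R^5$. The 3-dimensional subalgebra $\kk$ of the compact algebra $\g$ is abelian or simple, and all its conjugates are complementary to $\h^\perp$. An abelian $\kk$ has a conjugate in $A\otimes f_3$. This conjugate is orthogonal to $z_1$, so it is not complementary to $\h^\perp$. A simple $\kk$ is conjugate to the diagonal in some set of factors. This set is proper, since $\h\subset\h^\perp$. As in Section \ref{exsec}, $K\backslash G/H\cong\SU(2)^3$.
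\end{proof}

\begin{remark}
The geometries in the last theorem of \cite{FN} are those for which $\kk$ is an ideal. Indeed, $T\in V_{[0,2]}\oplus V_{[0,6]}$ means that $n_a=b\otimes f_a$ for an $E$-valued function $b$. Since $(\nabla_un_a)(v)=\Sigma^a(u,v)$ is skew for every $a$, the function $b$ is constant. A change of $y$ then makes $n_a=0$. Now $\Sigma^a=0$, so $s_a^b$ is constant by \eqref{Sigma}, and $\kk_p$ does not depend on $p$. Conversely, if $\kk$ is an ideal, then $T$ is constant on $P$ and hence $\SO(3)_R$-invariant. For an ideal, left translations act transitively on $P$, which accounts for the homogeneity found in \cite{FN}.
\end{remark}

\subsection{Holonomy $\SO(2)$}
In this subsection $M$ is simply connected and $\Omega^+\equiv0$. The holonomy group is the circle generated by $J=J_3$, and $P$ is the holonomy bundle. We write $\kappa=\kappa^3$ and $\Omega=\Omega^3$, and we assume that
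\[
\dd T=\sum_{a,b=1}^3\beta_{ab}\,\kappa^a\wedge\kappa^b
\]
for some functions $\beta_{ab}=\beta_{ba}$. Let $T=T_1+\sum_{a=1}^3n_a\wedge\kappa^a$, where $T_1$ is the primitive part. By Lemma \ref{B1}, $T_1$ is parallel. So it is constant on $P$ and $J$-invariant.

\begin{lemma}\label{circle1}
If $T_1\neq0$, then $\beta_{1b}=\beta_{2b}=0$, and $n_1$, $n_2$ are constant on $P$.
\end{lemma}

\begin{proof}
In this proof $a\in\{1,2\}$, and $B_u$ is horizontal for $\nabla$. Put $b_a=-\sum_c\beta_{ac}f_c$. Lemmas \ref{B1} and \ref{alg}(b) give
\begin{equation}\label{dn}
B_un_a=b_a\times u .
\end{equation}
So it suffices to show that the open set $U\subset P$ where $(b_1,b_2)\ne0$ is empty. Suppose it is not.

We have $J\cdot T=\mu_1\wedge\kappa^1+\mu_2\wedge\kappa^2+Jn_3\wedge\kappa$, where
\[
\mu_1=Jn_1-n_2,\qquad \mu_2=Jn_2+n_1 .
\]
Thus $Z_3n_a=-\mu_a$. Applying the last relation in \eqref{BZ} to $n_a$, we get
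\begin{equation}\label{ricci}
(B_ub_a)\times v-(B_vb_a)\times u+b_a\times T(u,v)=\Omega(u,v)\mu_a .
\end{equation}
For a split triple $u=e_1\otimes x$, $v=e_2\otimes x'$, $w=e_3\otimes x''$ put $\tau(x,x',x'')=T_1(u,v,w)$. Pairing \eqref{ricci} with $w$ gives
\begin{equation}\label{rankone}
-\tau(x,x',b_a\times x'')=\Omega(u,v)\la\mu_a,w\ra .
\end{equation}

\emph{Step 1: the form $T_1$.} At a point of $U$, choose $a$ with $b_a\neq0$. By \eqref{rankone}, the map $x''\mapsto\tau(\cdot,\cdot,x'')$ has rank at most one on the plane $b_a^\perp$. So it has a nonzero kernel. The kernel is $J$-invariant, and hence contains $f_3$ or $f_3^\perp$. Each alternative is an analytic condition on the frame, and the oriented frames form a connected manifold. So one alternative holds for all frames. Permuting the frame, we see that it holds in all three arguments of $\tau$.

In the first alternative $\tau$ depends only on the components in $f_3^\perp$. Invariance under the rotation by $\pi$ then gives $\tau=0$, and $T_1=0$ by Lemma \ref{alg}(c). This is excluded. So $\tau=\alpha\,x_3x'_3x''_3$ for every oriented frame. Here $\alpha\eta$ is the restriction of $T_1$ to $E\otimes f_3$, and $\eta$ is the volume form of this space. By Lemma \ref{alg}(c), $T_1-\alpha\eta\in\cN$. In particular $\alpha\ne0$.

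\emph{Step 2: the vectors $b_a$.} At any point of $U$, the restriction of $\Omega$ to the 3-space $E\otimes f_3$ has a kernel. So some oriented frame has $\Omega(e_1\otimes f_3,e_2\otimes f_3)=0$. With $x=x'=f_3$, equation \eqref{rankone} gives $\la b_a\times x'',f_3\ra=0$ for all $x''$. Thus $b_a=c_af_3$ throughout $U$, for some functions $c_a$. The left side of \eqref{rankone} now vanishes for all split triples.

\emph{Step 3: the vectors $\mu_a$.} Suppose that $(\mu_1,\mu_2)\ne0$ at a point of $U$. Then one of the functions $\la\mu_a,w\ra$ is nonzero on a dense set of split triples. By \eqref{rankone}, $\Omega$ vanishes on all split pairs at this point. Take $u=e_1\otimes f_3$ and $v\in F_2$ in \eqref{ricci}. Since $(B_vb_a)\times u=0$, the $F_1$-component gives
\[
T(e_1\otimes f_3,v,e_1\otimes x)=0\qquad\text{for all }x\perp f_3 .
\]
Write $T=\alpha\eta+\sum_cn'_c\wedge\kappa^c$. The last equation says that $n'_1(v)=n'_2(v)=0$. The frame is arbitrary, so $n_1'=n_2'=0$. But then $J\cdot T=Jn'_3\wedge\kappa$, and $\mu_1=\mu_2=0$, a contradiction.

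Hence $\mu_1=0$ on $U$. Differentiating this by means of \eqref{dn} gives $c_1J^2=c_2J$. So $c_1=c_2=0$, which contradicts the definition of $U$.
\end{proof}

Under the hypothesis of the lemma we therefore have
\[
T=T_0+n\wedge\kappa,\qquad \dd T=\beta_{33}\,\kappa\wedge\kappa,
\]
where $n=n_3$, and $T_0=T_1+n_1\wedge\kappa^1+n_2\wedge\kappa^2$ is constant and $J$-invariant.

\begin{lemma}\label{circle2}
This $T_0$ is the 3-form of a model with $\h=\R J$.
\end{lemma}

\begin{proof}
Since $J\cdot T_0=0$,
\[
\sigma_T=\sigma_{T_0}+\big(\iota_nT_0+\tfrac12|n|^2\kappa-n\wedge Jn\big)\wedge\kappa .
\]
By Lemma \ref{B1}, $\sigma_T$ is divisible by $\kappa$. So $\sigma_{T_0}=\Omega_0\wedge\kappa$ for some 2-form $\Omega_0$. The form $\kappa$ is symplectic on $E\otimes f_3^\perp\cong\R^6$, so multiplication by $\kappa$ is injective on forms of degree at most two in these six directions. Hence $\Omega_0$ is unique, and therefore $J$-invariant.

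Consider the odd derivation $\partial=\iota_iT_0\wedge\iota_i$ of $\bigwedge V$. It sends a 2-form $\psi$ to $\pm\psi\cdot T_0$, where the dot is the action of $\so(V)$. In particular $\partial\kappa=0$. Moreover,
\[
\partial\sigma_{T_0}=\iota_jT_0\wedge\iota_j\iota_iT_0\wedge\iota_iT_0=0,
\]
because the summand is skew in $i,j$. It follows that $(\Omega_0\cdot T_0)\wedge\kappa=0$. The 3-form $\Omega_0\cdot T_0$ is $J$-invariant, so it has degree 0 or 2 in the six directions. Thus $\Omega_0\cdot T_0=0$.

Define a bracket on $\R z\oplus V\oplus\R y$ by the first formula in \eqref{bracket} and by
\[
[z,u]=Ju,\qquad [u,y]=\iota_u\Omega_0,\qquad [z,y]=0 .
\]
It leaves $\beta$ invariant, so its Jacobiator is a 4-form. Up to sign, the components of this form of types $VVVV$, $zVVV$, $yVVV$ and $zyVV$ are
\[
\sigma_{T_0}-\Omega_0\wedge\kappa,\qquad J\cdot T_0,\qquad\Omega_0\cdot T_0,\qquad[J,\Omega_0].
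\]
All four vanish.
\end{proof}

\subsection{Arbitrary torsion}
We can now characterize the double quotients among all analogs of selfduality.

\begin{theorem}\label{main}
For an analog of selfduality the following conditions are equivalent.
\begin{enumerate}
\item It is locally a double quotient.
\item The 4-form $\dd T$ is $\SO(3)_L$-invariant at each point, that is, $\dd T\in\cS$.
\item The primitive part of $T$ is parallel.
\item The components of $T$ in $V_{[2,4]}$ and $V_{[4,4]}$ are parallel.
\end{enumerate}
They hold in particular if $\dd T=0$, if $\nabla T=0$, or if $T$ has no component in $V_{[2,4]}\oplus V_{[4,4]}$. When the holonomy algebra is $\so(3)_R$, they are also equivalent to $T\in\cT$.
\end{theorem}

\begin{proof}
Proposition \ref{construction} gives (1)$\Rightarrow$(2), and Lemma \ref{B1} gives (2)$\Rightarrow$(3). Clearly (3)$\Rightarrow$(4). Lemmas \ref{B1} and \ref{alg}(d) give (4)$\Rightarrow$(2).

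Assume (2) and (3), and pass to the universal cover. The holonomy group is connected and nontrivial, and it fixes the primitive part $T_1$. If it is $\SO(3)_R$, then $T_1\in V_{[0,6]}$, so $T\in\cT$. Whenever $T\in\cT$, Theorem \ref{class34} gives (1). If $T\notin\cT$, then $T_1\neq0$ and the holonomy group is a circle. In this case (1) follows from Lemmas \ref{circle1} and \ref{circle2} and Proposition \ref{integrate}.
\end{proof}

\begin{remark}
It remains open whether every analog of selfduality satisfies (2). A proof would have to use $\Omega^-\not\equiv0$. To see this, consider the flat Cartan--Schouten connection on $S^7$, for which $\dd T$ is a nonzero multiple of a $G_2$ four-form \cite{AF}. A parallel frame on $S^7\times\R^2$ defines a nearly integrable geometry with $\Omega^\pm\equiv0$, and its $\dd T$ has a 2-dimensional kernel. By Lemma \ref{alg}(b), the kernel of a form in $\cS$ has dimension 0, 3 or 9. So this flat geometry violates (2).
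\end{remark}

\begin{remark}
For the analogs of selfduality found in \cite{FN}, the $\so(3)_R$ part of the characteristic connection is also Einstein. This condition is not part of the definition, and we do not claim it for our examples. We have not determined whether it forces local homogeneity.
\end{remark}

\end{document}
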